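\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dA}{\,dA}
\newcommand{\db}{\bar\partial}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calL}{\mathcal L}
\newcommand{\cur}{\mathfrak c}
\newcommand{\bz}{\mathbf z}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\av}{av}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt,topsep=4pt}

\begin{document}

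\title{The maximal deficiency in Fuchs's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\calD(\rho)$ be the supremum of $\delta(0,F'/F)$ over entire
functions $F$ of order $\rho$. Eremenko and Zhang recently disproved a
conjecture of Fuchs by showing that $\calD(\rho)>0$ for $0<\rho<1/2$.
We prove that $\calD(\rho)=\exp\bigl(-(4/\kappa+o(1))/\rho^2\bigr)$ as
$\rho\to0$, where $\kappa\in[1,4]$ is the growth rate in an extremal
problem for Menger curvature.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

The Nevanlinna functionals $m$, $n$, $N$, $T$, $\delta$ and the maximum
modulus $M(r,F)$ are defined as in \cite{Hay64}. The lower order of $F$
is denoted by $\lambda(F)$. For $\rho>0$, put
\[
 \calD(\rho)=\sup\bigl\{\delta(0,F'/F):F\text{ is entire of order }\rho\bigr\}.
\]

A conjecture of Fuchs \cite[Problem~22]{Ehr68}, in the form that survived
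the examples of Goldberg and Korenkov, asserted that $\calD(\rho)=0$ for
$\rho<1/2$; its history is described in \cite{EZ26a}. Eremenko, Langley,
and Rossi \cite[Corollary~1.10]{ELR94} showed that
\begin{equation}\label{eq:elr}
 \delta(0,F'/F)\le1-\cos\pi\lambda(F)
\end{equation}
for transcendental entire functions of order less than $1/2$. The
resulting bound for $\calD(\rho)$ was improved for small $\rho$ by Miles
and Rossi \cite{MR01}. The zeros of $F'/F$ are the equilibrium points of
masses placed at the zeros of $F$, and they are studied from this point
of view in \cite{CER93,ELR94,LR04,EZ26b}.

Eremenko and Zhang \cite{EZ26a} disproved the conjecture. For every
$0<\rho<1/2$, they found an entire function with
$\log M(r,F)\asymp r^\rho$ and $\delta(0,F'/F)>0$. Their proof passes
through a normal family argument and gives no estimate of the deficiency
in terms of $\rho$. This leaves the question of how large the deficiency
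can be.

We answer this question asymptotically for small orders. The answer
involves a geometric constant. Let $\cur(z_1,z_2,z_3)$ be the Menger
curvature of three points, that is, the reciprocal of their circumradius,
with $\cur=0$ for collinear points. Define
\begin{equation}\label{eq:kappa}
 K_n=\sup_{\substack{z_1,\dots,z_n\in\C\\ \Rea z_j=j}}\
 \frac1n\sum_{j<k<l}\cur(z_j,z_k,z_l)^2,
 \qquad
 \kappa=\lim_{n\to\infty}\frac{K_n}{\log n}.
\end{equation}
Proposition~\ref{prop:kappa} shows that the limit exists and that
$1\le\kappa\le4$. Our first theorem strengthens the main theorem of
\cite{EZ26a}.

\begin{thm}\label{thm:lower}
Let $0<\rho\le1/2$. One can find an entire function $F$ with only simple
zeros, and positive numbers $a,A,B$, such that
\begin{equation}\label{eq:growth}
 ar^\rho\le\log M(r,F)\le Ar^\rho,\qquad m(r,F/F')\ge Br^\rho
\end{equation}
for all large $r$, and
\begin{equation}\label{eq:lower}
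 \delta\!\left(0,\frac{F'}F\right)\ge
 \exp\left(-\frac{4/\kappa+\eta(\rho)}{\rho^2}\right).
\end{equation}
Here $\eta$ is bounded on $(0,1/2]$, and $\eta(\rho)\to0$ as $\rho\to0$.
\end{thm}

The second theorem shows that both the power $\rho^{-2}$ and the constant
$4/\kappa$ are best possible. It places no restriction on the order of $F$.

\begin{thm}\label{thm:upper}
For every $\eta>0$ there is $\rho_0>0$ such that, if $0<\rho<\rho_0$ and
$F$ is a transcendental entire function with $\lambda(F)\le\rho$, then
\[
 \delta\!\left(0,\frac{F'}F\right)\le
 \exp\left(-\frac{4/\kappa-\eta}{\rho^2}\right).
\]
\end{thm}

Together, the theorems give
\[
 \lim_{\rho\to0}\rho^2\log\frac1{\calD(\rho)}=\frac4\kappa\in[1,4],
\]
whereas \eqref{eq:elr} gives $\calD(\rho)=O(\rho^2)$. We do not determine
the numerical value of $\kappa$, nor the value of $\calD(\rho)$ at an
individual $\rho$.

\medskip
\noindent\textbf{Sketch of the proofs.}
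As in \cite{Ere09,EZ26a}, an example comes from a subharmonic function
that is constant on small disks meeting every circle about the origin.
Disks of relative radius $\eps$ produce a deficiency $\eps^{2+o(1)}$.
The issue is how much Riesz mass is needed to cancel a unit gradient on
disks of radius $\eps$ whose projections cover a unit interval. This mass
plays the role of $\rho$, and we bound it from both sides by
$(1+o(1))\sqrt{2/(\kappa\log(1/\eps))}$.

For the construction, we repeatedly place copies of a given function at
the points of a nearly extremal configuration in \eqref{eq:kappa}. Each
step saves an amount of mass governed by the curvature. For the converse,
we average a density over larger and larger squares, and follow a
resolvent of the Cauchy operator through these steps.

The use of the four-corner Cantor set in this problem, and the Green
function and $\db$ argument that produces the entire function, are taken
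from \cite{EZ26a}. The link between the Cauchy kernel and curvature is due
to Melnikov \cite{Mel95}, and the functional $\Gamma$ in
Section~\ref{sec:mass} is a continuous analogue of his discrete analytic
capacity; see also \cite{YR13}. The exponent in our results is suggested
by the theorem of Mateu, Tolsa, and Verdera \cite{MTV03} that the $N$th
generation of the four-corner set has analytic capacity comparable to
$N^{-1/2}$. Murai \cite{Mur90} earlier estimated analytic capacity in
terms of one projection. Lemma~\ref{lem:vekua} uses the similarity
principle of Bers and Vekua \cite{Vek62}, and a similar positivity argument
appears in \cite{AP06}.

\medskip
\noindent\textbf{Organization of the paper.}
After the preliminaries in Section~\ref{sec:prelim}, we study $\kappa$ in
Section~\ref{sec:curvature}. Section~\ref{sec:cells} carries out the
iterative construction, and Section~\ref{sec:entire} deduces
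Theorem~\ref{thm:lower}. The matching estimate for the mass is proved in
Section~\ref{sec:mass} and leads to Theorem~\ref{thm:upper} in
Section~\ref{sec:upper}.

\section{Conventions and two auxiliary lemmas}\label{sec:prelim}

Area measure is denoted by $dA$, and the mass of a positive measure $\mu$
by $\norm\mu$. The Riesz measure of $u$ is $\Delta u/(2\pi)$. For an open
disk $D=B(a,r)$, put $D(t)=B(a,tr)$. The Cauchy transform is
\[
 \calC\mu(z)=\int\frac{d\mu(\zeta)}{z-\zeta},\qquad \db\calC\mu=\pi\mu,
\]
and $\calC b$ means $\calC(b\dA)$ when $b$ is a function. The letters $C,c$
stand for positive absolute constants, not always the same. Constants in
$O(\cdot)$ are also absolute. Any other dependence is shown by a subscript.

For a nonconstant entire $F$ and large $r$, the first main theorem and
Cauchy's estimate give
\begin{equation}\label{eq:char}
 T(r,F'/F)\le T(r,F')+T(r,F)+O_F(1)\le2\log M(2r,F)+O_F(1).
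\end{equation}

If $\alpha$ is the angle at $z_2$ of the triangle $z_1z_2z_3$, then
\begin{equation}\label{eq:sine}
 \cur(z_1,z_2,z_3)=\frac{2\sin\alpha}{|z_1-z_3|}
 \le\frac2{\operatorname{diam}\{z_1,z_2,z_3\}}.
\end{equation}
With sums over the six permutations of three distinct points, we have
\begin{equation}\label{eq:melnikov}
 \sum\frac1{(z_1-z_2)\overline{(z_1-z_3)}}=\cur(z_1,z_2,z_3)^2,
 \qquad
 \sum\frac1{(z_1-z_2)(z_1-z_3)}=0.
\end{equation}
The first formula is Melnikov's identity \cite{Mel95}, and the second
follows by clearing denominators.

Our first lemma joins two harmonic functions at the cost of some mass.

\begin{lem}\label{lem:glue}
There is an absolute constant $C_0$ with the following property. Suppose
that $u_1,u_2$ are harmonic in the annulus $t<|z|<4t$, and that there
\[
 u_2-u_1=c_0+m\log|z|+H,\qquad C_0|H|\le m,
\]
where $c_0$ and $m$ are constants. Then some subharmonic function in the
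annulus equals $u_1+\mathrm{const}$ for $|z|<2t$ and equals $u_2$ for
$|z|>3t$.
\end{lem}

\begin{proof}
We may take $t=1$. Fix a smooth radial function $g$ that is constant for
$|z|\le2$, equals $\log|z|$ for $|z|\ge3$, and has $\Delta g>0$ in between.
Fix a smooth $\chi$ equal to $0$ for $|z|\le9/4$ and to $1$ for
$|z|\ge11/4$. Since $H$ is harmonic, $\Delta(\chi H)$ is supported in
$9/4\le|z|\le11/4$ and is bounded by $C\sup|H|$. Thus
$u_1+c_0+mg+\chi H$ is subharmonic if $C_0$ is large enough.
\end{proof}

The second lemma concerns perturbations of a resolvent.

\begin{lem}\label{lem:resolvent}
Let $\Lambda,A,A'$ be bounded operators on a real Hilbert space. Suppose
that $\Lambda$ is symmetric, $\Lambda\ge t>0$, and $A,A'$ are antisymmetric.
Then $\Lambda\pm A$ and $\Lambda\pm A'$ are invertible, and for every
vector $e$,
\[
 \langle(\Lambda-A)^{-1}e,e\rangle\ge
 \left(1-\frac{\norm{A-A'}}t\right)\langle(\Lambda-A')^{-1}e,e\rangle.
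\]
\end{lem}

\begin{proof}
Invertibility follows from coercivity. Denote the two inner products by
$g$ and $g'$, and put $b=(\Lambda-A)^{-1}e$ and $b'=(\Lambda+A')^{-1}e$.
Then $g=\langle\Lambda b,b\rangle\ge t\norm b^2$, and likewise
$g'\ge t\norm{b'}^2$. By the resolvent identity,
\[
 |g-g'|=|\langle(A-A')b,b'\rangle|\le t^{-1}\norm{A-A'}\sqrt{gg'}.
\]
This proves the assertion when $g<g'$, and otherwise it is trivial.
\end{proof}

\section{An extremal problem for curvature}\label{sec:curvature}

Call $\bz=(z_1,\dots,z_n)$ a \emph{chain} if $j-1<\Rea z_j\le j$ for all
$j$, and put
\[
 K(\bz)=\frac1n\sum_{j<k<l}\cur(z_j,z_k,z_l)^2.
\]

\begin{lem}\label{lem:move}
If two chains satisfy $|z_j-z_j'|\le h$ for all $j$, where $h\ge2$, then
$|K(\bz)-K(\bz')|\le C\log h$. In particular, $K(\bz)\le K_n+C$ for every
chain.
\end{lem}

\begin{proof}
For $j<k<l$, put $a=k-j$ and $b=l-k$. In either chain, the curvature of
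this triple is at most $4/(a+b)$. If $\min(a,b)\ge10h$, then passing from
$\bz$ to $\bz'$ changes the angle at $z_k$ by $O(h/\min(a,b))$ and changes
$|z_l-z_j|$ by a factor $1+O(h/(a+b))$. By \eqref{eq:sine}, the change in
$\cur^2$ is therefore in all cases at most
\[
 \frac C{(a+b)^2}\min\left(1,\frac h{\min(a,b)}\right).
\]
The sum over $a,b\ge1$ is at most $C\sum_aa^{-1}\min(1,h/a)\le C\log h$.
\end{proof}

Chains also control measures whose projections do not fill an interval.
It will be important that the next bound is proportional to the mass.

\begin{lem}\label{lem:measure}
Let $\kappa'>\liminf K_n/\log n$, and let $M\ge M_0(\kappa')$. Suppose that
$\nu$ is a positive measure on the strip $0<\Rea z\le M$ whose projection
to $\R$ has a density $\theta\le1$. Then
\[
 I(\nu):=\frac16\iiint\cur^2\,d\nu\,d\nu\,d\nu\le\kappa'\norm\nu\log M,
\]
where the integral omits the triples that lie in a single strip
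$j-1<\Rea z\le j$, $j\in\Z$.
\end{lem}

\begin{proof}
Fix $n\ge3$ and $0<\eta<1$, and let $p=\lceil\log M/\log n\rceil$. Consider
the $n$-adic intervals $J\subset(0,n^p]$ of lengths $n,n^2,\dots,n^p$. Each
has $n$ children of length $h=|J|/n$. Let $\theta_J$ be the mean of $\theta$
on $J$, and let $\theta_J^*$ be the largest of its means on the children.
Assign each triple to the smallest $J$ containing its projection.

First consider the triples assigned to $J$ that project to three different
children. Choose independently one point above each child, distributed
according to the normalized restriction of $\nu$; if that restriction is
zero, choose the point arbitrarily. After translation and division by $h$,
these points form a chain. Taking expectations in Lemma~\ref{lem:move}
shows that the triples in question contribute at most
\[
 (\theta_J^*h)^3h^{-2}n(K_n+C)=(\theta_J^*)^3|J|(K_n+C).
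\]

For any other triple assigned to $J$, with projections $x_1\le x_2\le x_3$,
the points $x_1,x_3$ lie in different children and $x_2$ lies in one of
those two. By \eqref{eq:sine}, the contribution is at most
\[
 \iint\frac{4\min(2h,x_3-x_1)}{(x_3-x_1)^2}\,
 \theta(x_1)\theta(x_3)\,dx_1\,dx_3\le C\theta_J|J|.
\]
Here we used Hilbert's inequality and $\theta^2\le\theta$ for adjacent
children, and $x_3-x_1\ge h$ for the remaining pairs.

Now
\[
 (\theta_J^*)^3\le(\theta_J^*)^2
 \le(1+\eta)\theta_J+(1+\eta^{-1})(\theta_J^*-\theta_J)^2.
\]
We have $\sum_J\theta_J|J|=p\norm\nu$, and orthogonality of martingale
differences gives
\[
 \sum_J(\theta_J^*-\theta_J)^2|J|\le n\int\theta^2\,dx\le n\norm\nu.
\]
Hence $I(\nu)\le\bigl(p((1+\eta)K_n+C)+C_{n,\eta}\bigr)\norm\nu$. It remains
to choose $\eta$ and $n$ so that $(1+\eta)K_n+C<\kappa'\log n$.
\end{proof}

\begin{prop}\label{prop:kappa}
The limit in \eqref{eq:kappa} exists, and $1\le\kappa\le4$.
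\end{prop}

\begin{proof}
There are $(n-d)(d-1)$ triples $j<k<l$ with $l-j=d$, so
\begin{equation}\label{eq:count}
 \frac1n\sum_{j<k<l}\frac1{(l-j)^2}=\log n+O(1).
\end{equation}
Thus $K_n\le4\log n+C$ by \eqref{eq:sine}. Given a chain with
$\Rea z_j=j$, let $\nu$ be arclength on the segments $(z_j-1,z_j]$. By
Lemma~\ref{lem:move}, $I(\nu)\ge n(K(\bz)-C)$. Lemma~\ref{lem:measure} now
shows that the upper limit of $K_n/\log n$ does not exceed its lower limit.

For the lower bound, let $\Rea z_j=j$ and let $\Ima z_j$ be a random walk
with independent standard Cauchy increments. For $j<k<l$, put
\[
 u=z_k-z_j,\quad v=z_l-z_k,\quad a=k-j,\quad b=l-k,\quad d=a+b.
\]
Then $\Ima u$ and $\Ima v$ are independent Cauchy variables with scales $a$
and $b$. By the Poisson formula, $\mathbb E(u+\zeta)^{-1}=(2a+\zeta)^{-1}$
when $\Rea\zeta\ge0$, and similarly for $\bar u,v,\bar v$. Consequently
$\mathbb E(u\bar v)^{-1}=1/(4ab)$ and
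\[
 \mathbb E\frac1{u(\bar u+\bar v)}=\mathbb E\frac1{u(\bar u+2b)}
 =\frac1{2d}\,\mathbb E\left(\frac1u+\frac1{\bar u+2b}\right)
 =\frac1{4ad}+\frac1{4d^2}.
\]
By \eqref{eq:melnikov},
\[
 \mathbb E\,\cur(z_j,z_k,z_l)^2
 =2\Rea\mathbb E\left(\frac1{u(\bar u+\bar v)}+\frac1{v(\bar u+\bar v)}
 -\frac1{u\bar v}\right)=\frac1{d^2}.
\]
Therefore \eqref{eq:count} gives $K_n\ge\log n-C$.
\end{proof}

The construction requires nearly extremal chains that are well separated
and not too tall.

\begin{lem}\label{lem:separated}
For integers $h\ge2$ and $n\ge h^2$, there is a chain with $\Rea z_j=j$ and
\[
 |\Ima z_j|\le2n,\qquad |z_j-z_k|\ge h\quad(j\ne k),\qquad
 K(\bz)\ge K_n-C\log h.
\]
\end{lem}

\begin{proof}
Start with $z_j=j+iy_j$ and $K(\bz)\ge K_n-1$. Replace $y_j$ by the
remainder of $y_j+t$ modulo $n$, where $t$ is uniform in $[0,n]$. A triple
of width $d$ and height $d'$ is merely translated, except with probability
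at most $d'/n$. By \eqref{eq:sine}, its expected loss in $\cur^2$ is at most
$4d'/(n\max(d,d')^2)\le4/(nd)$. There are at most $nd$ triples of width
$d$, so for some $t$ the loss in $K(\bz)$ is at most $4$.

Next move each $y_j$ by at most $h^2$ into $hj+h^2\Z$. If $0<|j-k|<h$, then
$y_j-y_k$ becomes a nonzero multiple of $h$. Lemma~\ref{lem:move} bounds the
further loss by $C\log h$.
\end{proof}

\section{Flat cells of small mass}\label{sec:cells}

Let $s,\eps,\beta\in(0,1)$ and $|a|=1$. An \emph{$(s,\eps,\beta)$-cell of
slope $a$} consists of a subharmonic function $u$ in $\C$ and finitely many
disks $D$ of radius $\eps$, with disjoint closures in $B(0,s^{-3})$, such
that:
\begin{enumerate}
\item $u(z)=\Rea(az)+s\log|z|$ for $|z|>s^{-3}$;
\item $u$ is constant on each $D$, and its Riesz measure is at least $\beta$
times arclength on $\p D$;
\item the projections of the disks $D(1/2)$ to $\R$ cover $[-1/2,1/2]$.
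\end{enumerate}
We call $(s,\eps,\beta)$ \emph{realizable} if such a cell exists for every
slope. A cell can be substituted for a sufficiently heavy point mass.

\begin{lem}\label{lem:insert}
Let $(s,\eps,\beta)$ be realizable, and put $R=s^{-3}$. Suppose that
\[
 u(z)=\mathrm{const}+\Rea(bz)+m\log|z|+H(z)\qquad(|z|<4R),
\]
where $b\ne0$, $H$ is harmonic, and $C_0|H|\le m-s|b|$. Then $u$ can be
changed in $|z|\le3R$ so that it remains subharmonic and, in $B(0,2R)$,
differs by a constant from $|b|$ times an $(s,\eps,\beta)$-cell.
\end{lem}

\begin{proof}
Use Lemma~\ref{lem:glue} with $t=R$, with $u_2=u$, and with $u_1$ equal to
$|b|$ times a cell of slope $b/|b|$.
\end{proof}

To start the iteration we use the theorem of Ahlfors and Garabedian
\cite[Ch.~I, \S4]{Gar72}. Let $E$ be a finite union of disjoint closed
disks, with boundary circles oriented counterclockwise, and let $\gamma(E)$
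be its analytic capacity. The theorem provides functions $\phi,\psi$,
holomorphic on the closure of $(\C\cup\{\infty\})\setminus E$, such that
$\phi(\infty)=0$, $\psi(\infty)=1$, $|\phi|=1$ on $\p E$, and
$(2\pi i)^{-1}\phi\psi\,dz$ is a positive measure on $\p E$ of mass
$\gamma(E)$.

\begin{lem}\label{lem:start}
For every sufficiently small $s$, some triple $(s,\eps,\beta)$ is
realizable.
\end{lem}

\begin{proof}
Let $\alpha=(3+i)/2$. The sums $\alpha\sum_{j\ge1}4^{-j}e_j$, with
$e_j\in\{\pm1,\pm i\}$, form a similar copy $E_\infty$ of the four-corner
Cantor set. It has analytic capacity zero \cite{Gar70}. Its projection is
$[-1/2,1/2]$, because $\Rea(\alpha e_j)$ takes the values $\pm1/2,\pm3/2$.

The partial sums of length $N$ are at least $\sqrt2|\alpha|4^{-N}$ apart,
and the tails have modulus at most $|\alpha|4^{-N}/3$. Hence the disks of
radius $\eps=0.7|\alpha|4^{-N}$ about the partial sums have disjoint
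closures and satisfy (iii). Let $E$ be the union of their closures. By
outer regularity of analytic capacity, we can fix $N$ so that
$\gamma(E)<s/16$ and $E\subset B(0,1)$.

Given $a$, put $f=a(1+\bar a\phi)^2\psi$. On $\p E$,
\[
 d\mu:=\frac{f\,dz}{2\pi i}=|1+\bar a\phi|^2\,\frac{\phi\psi\,dz}{2\pi i}
\]
is a positive measure of mass at most $s/4$. Since $f(\infty)=a$, Cauchy's
theorem gives $a+\calC\mu=0$ in the interior of $E$. Add to $\mu$ the
equilibrium measure of $E$ multiplied by $s/4$, and call the sum $\mu_1$.
The added measure has constant potential on $E$. By Hopf's lemma, its
density on $\p E$ is at least some $\beta\in(0,1)$, independent of $a$. Thus
\[
 u(z)=\Rea(az)+\int\log|z-\zeta|\,d\mu_1(\zeta)
\]
satisfies (ii). For $|z|\ge2$ it equals
$\Rea(az)+\norm{\mu_1}\log|z|+O(s/|z|)$, and $\norm{\mu_1}\le s/2$.
Lemma~\ref{lem:glue}, with $t=s^{-3}/4$, lets us arrange (i).
\end{proof}

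The next lemma is the main step of the construction.

\begin{lem}\label{lem:step}
Let $s$ be sufficiently small, and put $n=\lceil\exp(s^{-1/3})\rceil$. If
$(s,\eps,\beta)$ is realizable, then so is $(s_*,\eps/n,\beta/2)$, where
$s_*$ depends only on $s$ and
\begin{equation}\label{eq:step}
 s_*=s-\left(\frac\kappa4+o(1)\right)s^3\log n\qquad(s\to0).
\end{equation}
\end{lem}

\begin{proof}
Put $R=s^{-3}$, $h=\lceil s^{-9}\rceil$, and $\sigma=s+s^3$. Take the chain
of Lemma~\ref{lem:separated}, write $K=K(\bz)$, and translate it so that
$\Rea z_j=j-(n+1)/2$. Then $|z_j|\le3n$ and
\begin{equation}\label{eq:sums}
 \sum_{k\ne j}\frac1{|z_j-z_k|}\le Cs^{-1/3},\qquad
 \sum_{k\ne j}\frac1{|z_j-z_k|^2}\le\frac Ch.
\end{equation}
Let $S_j=\sum_{k\ne j}(z_j-z_k)^{-1}$, and let $\av$ denote the average
over $j$. Expanding the squares and using \eqref{eq:melnikov}, we find
\begin{equation}\label{eq:variance}
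 \av|S_j|^2=K+O(1),\qquad \av S_j^2=O(1).
\end{equation}

Fix a slope $a$ and consider the system
\begin{equation}\label{eq:system}
 b_j=a+\sigma\sum_{k\ne j}\frac{|b_k|}{z_j-z_k},\qquad 1\le j\le n.
\end{equation}
By \eqref{eq:sums}, its right-hand side is a contraction in the maximum
norm, with constant $O(s^{2/3})$. So it has a solution, and
$\xi_j=x_j+iy_j:=\bar ab_j-1$ satisfies
\[
 \xi_j=O(s^{2/3}),\qquad \xi_j=s\bar aS_j+O(s^{4/3}).
\]
Hence \eqref{eq:variance} gives $\av|\xi_j|^2=s^2K+O(s^2)$ and
$\av\xi_j^2=O(s^2)$. It follows that both $\av x_j^2$ and $\av y_j^2$ equal
$s^2K/2+O(s^2)$. By Taylor's formula,
\[
 |b_j|=1+x_j+\tfrac12y_j^2+O(s^2).
\]
The kernel in \eqref{eq:system} is antisymmetric, so
$\sum_j|b_j|\xi_j=0$. Its real part gives $\av x_j=-\av x_j^2+O(s^2)$, and
therefore
\begin{equation}\label{eq:gain}
 \av|b_j|=1-\tfrac14s^2K+O(s^2).
\end{equation}

Now put
\[
 u(z)=\Rea(az)+\sigma\sum_k|b_k|\log|z-z_k|.
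\]
The disks $B(z_j,4R)$ are disjoint. In the $j$th one, \eqref{eq:sums} and
\eqref{eq:system} give
\[
 u(z)=\mathrm{const}+\Rea\bigl(b_j(z-z_j)\bigr)+\sigma|b_j|\log|z-z_j|+H_j(z),
\]
with $H_j$ harmonic and $H_j=O(sR^2/h)=O(s^4)$. Since
$(\sigma-s)|b_j|\ge s^3/2$, we may apply Lemma~\ref{lem:insert} at every
$z_j$. Denote the resulting function by $\tilde u$.

The function $\tilde u(nz)/n$ satisfies (ii) and (iii), with parameters
$\eps/n$ and $\beta/2$ and with disks in $B(0,4)$. Indeed, $|b_j|\ge1/2$,
and this rescaling preserves densities with respect to arclength. For
$|z|\ge8$,
\[
 \tilde u(nz)/n=\mathrm{const}+\Rea(az)+m\log|z|+O(s/|z|),
 \qquad m=\sigma\av|b_j|.
\]
Define $s_*=s-s^3K_n/4+C_1s^3\log(1/s)$. If the absolute constant $C_1$ is
large, then \eqref{eq:gain} and Lemma~\ref{lem:separated} give
$m\le s_*-s^3$. Proposition~\ref{prop:kappa} gives \eqref{eq:step}, and in
particular $0<s_*<s$. Finally, Lemma~\ref{lem:glue}, with $t=R/4$, joins
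our function to $\Rea(az)+s_*\log|z|$, which gives (i).
\end{proof}

\begin{prop}\label{prop:cells}
For every sufficiently small $\rho>0$ there is a realizable triple with
$\rho-2\rho^2\le s\le\rho-\rho^2$ and
\begin{equation}\label{eq:cell-size}
 \log\frac1\eps=\frac{2/\kappa+o(1)}{\rho^2},\qquad
 \log\frac1\beta=o(\rho^{-2})\qquad(\rho\to0).
\end{equation}
\end{prop}

\begin{proof}
Fix a triple from Lemma~\ref{lem:start} with $s_0$ small, and iterate
Lemma~\ref{lem:step}. We obtain triples $(s_j,\eps_j,\beta_j)$ and integers
$n_j$. Since $s_j-s_{j+1}\asymp s_j^{8/3}$, the numbers $s_j$ decrease to
zero. By \eqref{eq:step},
\[
 s_{j+1}^{-2}-s_j^{-2}=(\kappa/2+o(1))\log n_j.
\]
Summation gives $\log(1/\eps_j)=(2/\kappa+o(1))s_j^{-2}$. Since
$n_j\to\infty$, it also gives $j=o(s_j^{-2})$, so
$\log(1/\beta_j)=o(s_j^{-2})$. Take the first $j$ with $s_j\le\rho-\rho^2$.
\end{proof}

\section{From cells to an entire function}\label{sec:entire}

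We first arrange cells along a spiral, working in the coordinate
$w=\log z$. The center of a disk $D$ is written $w_D$, and $x_D=\Rea w_D$.

\begin{prop}\label{prop:potential}
Let $\rho$ be sufficiently small and take $(s,\eps,\beta)$ from
Proposition~\ref{prop:cells}. Put
\[
 h=\lceil s^{-9}\rceil,\qquad \ell=h^{-2},\qquad
 \omega=\ell+2\pi i/h,\qquad r_0=\ell\eps.
\]
There are a $2\pi i$-periodic subharmonic function $U$ and a family of
disks $D$ of radius $r_0$ with disjoint closures, invariant under
translation by $2\pi i$ and $\omega$, such that:
\begin{enumerate}
\item $U(w)\le C\rho^{-1}e^{\rho\Rea w}$;
\item on each $D$, the function $U$ equals a constant $c_D\ge e^{\rho x_D}$;
\item on $\p D$, its Riesz measure is at least $\beta e^{\rho x_D}/4$ times
arclength;
\item every vertical line meets one of the disks $D(1/2)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $m=\rho\ell$ and
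\[
 U_0(w)=m\sum_{k\in\Z}e^{mk}\log|1-e^{w-k\omega}|.
\]
As $0<\rho<1$, the series defines a subharmonic function, and
\begin{equation}\label{eq:similar}
 U_0(w+2\pi i)=U_0(w),\qquad U_0(w+\omega)=e^mU_0(w).
\end{equation}
It satisfies (i), since for $x=\Rea w$,
\[
 U_0(w)\le C\rho\int_\R e^{\rho t}\log(1+e^{x-t})\,dt
 =\frac{C\pi e^{\rho x}}{\sin\pi\rho}.
\]

For $k\ne0$, the distance from $k\omega$ to $2\pi i\Z$ is at least
$\max(1/h,|k|\ell)$. Thus $G(w)=U_0(w)-m\log|w|$ is harmonic in $B(0,1/h)$.
Pairing the terms $k$ and $-k$, we obtain
\begin{align*}
 b:=2\p G(0)&=\frac m2+m\sum_{k\ne0}\frac{e^{mk}}{1-e^{k\omega}}\\
 &=\frac m2\coth\frac m2+2m\sum_{k\ge1}\frac{\sinh mk}{1-e^{k\omega}}
 =1+O(\rho^2).
\end{align*}
The last step uses
$\sinh mk\le2\rho\sinh(k\ell/2)\le\rho e^{-k\ell/2}|1-e^{k\omega}|$.
The derivative of $(1-e^{-w})^{-1}$ is $-(2\sinh(w/2))^{-2}$. So in
$B(0,1/(2h))$ the second derivatives of $G$ are bounded by
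\[
 Cm\sum_{|k|\ell\le1}\max(1/h,|k|\ell)^{-2}
 +Cm\sum_{|k|\ell>1}e^{-|k|\ell/2}\le Cmh^3.
\]
With $R=s^{-3}$, it follows that for $|z|<4R$,
\[
 U_0(\ell z)/\ell=\mathrm{const}+\Rea(bz)+\rho\log|z|+H(z),
\]
where $H$ is harmonic and $H=O(\rho R^2/h)=O(\rho^4)$. Also
$\rho-s|b|\ge\rho^2/2$. Hence Lemma~\ref{lem:insert} modifies $U_0$ on a
compact subset of $B_0=B(0,4R\ell)$. The translates of $B_0$ by
$\omega\Z+2\pi i\Z$ are disjoint. Repeat the modification in each of them
so as to preserve \eqref{eq:similar}, and call the result $U$.

The maximum principle in these translates gives (i). Properties (iii) and
(iv) follow from the definition of a cell and from $\Rea\omega=\ell$.

For (ii), let $\mu_0$ be the Riesz measure of $U$ in $B_0$. The restriction
of $U-U_0$ to $B_0$ has compact support. Therefore $\norm{\mu_0}=m$, and
$U(w)=G(w)+\int\log|w-\zeta|\,d\mu_0(\zeta)$ in $B_0$. A disk
$D\subset B_0$ carries no mass, so \eqref{eq:cell-size} gives
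\[
 c_D\ge G(w_D)+m\log r_0\ge G(0)-C.
\]
Moreover,
\[
 G(0)\ge m\ell\sum_{k\ge1}ke^{-mk}
 +2m\sum_{k\ge1}\cosh(mk)\log(1-e^{-k\ell})\ge\frac1\rho-C.
\]
For small $\rho$ this proves (ii) in $B_0$, and \eqref{eq:similar} extends
it to all the disks.
\end{proof}

We now follow the method of \cite[\S6]{EZ26a}, keeping track of the
constants.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose first that $\rho$ is small, and use Proposition~\ref{prop:potential}.

\medskip
\noindent\textbf{The weight and the $\db$ equation.}
Put $t_D=\beta r_0e^{\rho x_D}$ and
\[
 v(e^w)=U(w)+\sum_Dt_D\min\left(0,\log\frac{|w-w_D|}{r_0}\right).
\]
The term indexed by $D$ adds a point mass at $w_D$ and removes the density
$t_D/(2\pi r_0)$ from $\p D$. By (iii), $v$ is subharmonic in
$\C\setminus\{0\}$. By (i), $v(z)\le C\rho^{-1}|z|^\rho$, so it extends
subharmonically to $\C$.

Choose $\chi\in C_c^\infty(B(0,1))$ with $0\le\chi\le1$ and $\chi=1$ on
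$B(0,0.9)$. Define a smooth function $F_0$, vanishing near zero, by
\[
 F_0(e^w)=\sum_{x_D>0}A_D\,\chi\!\left(\frac{w-w_D}{r_0}\right),
 \qquad A_D=e^{c_D}(0.8)^{t_D}.
\]
By (ii), $A_D\to\infty$ as $x_D\to+\infty$. Changing variables and summing
over the disks modulo $2\pi i$, we have
\[
 \int|\db F_0|^2e^{-2v}\dA\le C\sum_{x_D>0}(8/9)^{2t_D}<\infty.
\]
For a subharmonic weight, finiteness of this integral implies, by
H\"ormander's theorem \cite[Theorem~4.4.2]{Hor90}, that $\db g=\db F_0$ has
a solution with
\begin{equation}\label{eq:hormander}
 \int|g|^2e^{-2v}(1+|z|^2)^{-2}\dA<\infty.
\end{equation}
The function $F_1=F_0-g$ is entire. Both $|F_0|$ and $e^v$ are at most
$\exp(C\rho^{-1}|z|^\rho)$. The submean inequality on unit disks therefore
gives, for large $r$,
\begin{equation}\label{eq:max}
 \log M(r,F_1)\le C\rho^{-1}r^\rho.
\end{equation}

\medskip
\noindent\textbf{The deficiency.}
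Let $x_D>0$. In $D(0.7)$ the function $g(e^w)$ is holomorphic, and
$\exp v(e^w)\le A_D(7/8)^{t_D}$. Thus \eqref{eq:hormander} and Cauchy's
estimates imply that, in $D(0.6)$,
\[
 |F_1(e^w)-A_D|+|e^wF_1'(e^w)|\le C_\rho e^{x_D}A_D(7/8)^{t_D}
 \le A_De^{-t_D/8}
\]
once $x_D$ is large. In particular, $F_1$ is unbounded. Choose a number
$\alpha\ne F_1(0)$ that is not a critical value of $F_1$, and put
$F=F_1-\alpha$. Then $F$ has only simple zeros, $F(0)\ne0$, and
\[
 \log|F(e^w)/F'(e^w)|\ge t_D/8\qquad(w\in D(0.6))
\]
for large $x_D$. By (iv), the line $\Rea w=\log r$ meets some $D(0.6)$ in a
chord of length at least $r_0/2$. Hence, for large $r$,
\[
 m(r,F/F')\ge c\beta r_0^2r^\rho.
\]
Since $m(r,F/F')\le T(r,F'/F)+O_F(1)$, this estimate, \eqref{eq:char}, and
\eqref{eq:max} prove \eqref{eq:growth}. They also give
\[
 \delta(0,F'/F)\ge c\rho\beta\ell^2\eps^2.
\]
As $\log(1/\ell)=O(\log(1/\rho))$, the bound \eqref{eq:lower} follows from
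\eqref{eq:cell-size}.

\medskip
\noindent\textbf{The remaining orders.}
We have proved the theorem for $0<\rho\le\rho_1$, say, with $\eta$ bounded
there. For $\rho_1<\rho\le1/2$, let $p=\lceil\rho/\rho_1\rceil$, and take
the function $F$ constructed for the order $\rho/p\in[\rho_1/2,\rho_1]$.
Then $F(z^p)$ has only simple zeros and satisfies \eqref{eq:growth}. Its
logarithmic derivative $pz^{p-1}(F'/F)(z^p)$ has the same deficiency at
zero as $F'/F$, and this is bounded below by an absolute constant.
\end{proof}

\section{A lower bound for the mass}\label{sec:mass}

By a \emph{density} we mean a bounded measurable function $q\ge0$ with
compact support. Regard the complex-valued functions in $L^2(q)$ as a real
Hilbert space, with $\langle\phi,\psi\rangle=\Rea\int\phi\bar\psi q\dA$.
The operator
\[
 A\phi=\calC(\bar\phi q)
\]
is bounded and conjugate-linear. It is antisymmetric because the Cauchy
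kernel is odd. Define
\[
 \psi_\pm=(1\mp A)^{-1}1,\qquad
 \Gamma(q)=\langle\psi_+,1\rangle=\langle\psi_-,1\rangle.
\]
A \emph{weight} is a measurable function $\Lambda$ lying between two
positive constants. If $\psi_\pm^\Lambda$ are the functions associated with
the density $q/\Lambda$, then $(\Lambda\mp A)^{-1}1=\psi_\pm^\Lambda/\Lambda$.
Consequently, with the inner product of $L^2(q)$,
\begin{equation}\label{eq:weight}
 \Gamma(q/\Lambda)=\langle(\Lambda-A)^{-1}1,1\rangle.
\end{equation}

\begin{lem}\label{lem:vekua}
Let $q$ be a density.
\begin{enumerate}
\item If $\Lambda_0\le\Lambda_1$ are weights, then
$\Gamma(q/\Lambda_0)\ge\Gamma(q/\Lambda_1)$.
\item For $0<\tau<1$, there is a measurable function $b$ such that
\[
 |b|\le\frac q\tau,\qquad \Rea\calC b\le1\ \text{in }\C,\qquad
 \Rea\int b\dA=2\,\frac{1-\tau}{1+\tau}\,\Gamma(q).
\]
\end{enumerate}
\end{lem}

\begin{proof}
The equations $\psi_\pm=1\pm\calC(\bar\psi_\pm q)$ extend $\psi_\pm$ to
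$\C$. They show first that $\psi_\pm\in L^4_{\rm loc}$, and then that
$\psi_\pm$ are continuous and belong to $W^{1,4}_{\rm loc}$. Moreover,
\[
 \db\psi_\pm=\pm\pi q\bar\psi_\pm,\qquad \psi_\pm(\infty)=1.
\]
For real $x,y$, not both zero, $\psi=x\psi_++iy\psi_-$ solves
$\db\psi=\pi q\bar\psi$. Interpret $\bar\psi/\psi$ as $0$ where $\psi=0$.
Then $\psi\exp(-\calC(q\bar\psi/\psi))$ is entire and tends to $x+iy$ at
infinity. It is a nonzero constant, so $\psi$ has no zeros. Thus $\psi_+$
and $i\psi_-$ are linearly independent over $\R$ at every point. By
continuity,
\begin{equation}\label{eq:positive}
 \Rea(\psi_+\bar\psi_-)>0\quad\text{in }\C.
\end{equation}

Along the segment $\Lambda=\Lambda_0+\theta(\Lambda_1-\Lambda_0)$, the
derivative of \eqref{eq:weight} in $\theta$ is
\[
 -\bigl\langle(\Lambda_1-\Lambda_0)(\Lambda-A)^{-1}1,(\Lambda+A)^{-1}1\bigr\rangle.
\]
It is nonpositive by \eqref{eq:positive} for $q/\Lambda$. This proves (i).

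For (ii), put $g=(\psi_-+\tau\psi_+)/(\psi_++\tau\psi_-)$. By
\eqref{eq:positive}, $g$ is continuous and $\Rea g>0$. Let
\[
 b=-\frac1\pi\db g
 =2(1-\tau^2)\,q\,\frac{\Rea(\psi_+\bar\psi_-)}{(\psi_++\tau\psi_-)^2}.
\]
Since $|\psi_++\tau\psi_-|^2\ge4\tau\Rea(\psi_+\bar\psi_-)$, we have
$|b|\le q/\tau$. Liouville's theorem gives
\[
 \calC b=1-g=(1-\tau)\frac{\psi_+-\psi_-}{\psi_++\tau\psi_-}.
\]
Hence $\Rea\calC b\le1$. Comparing the coefficients of $1/z$ at infinity
gives the last assertion.
\end{proof}

Call a density \emph{$\eps$-admissible} if
\[
 q\le1/\eps,\qquad \int_\R q(x+iy)\,dy\le1\quad(x\in\R).
\]
The following lemma is the counterpart of Lemma~\ref{lem:step}.

\begin{lem}\label{lem:average}
Let $\kappa_1>\kappa$, $M\ge M_1(\kappa_1)$, and $V=\kappa_1\log M$. Let $q$
be $\eps$-admissible, and obtain $\tilde q$ by averaging $q$ over the squares
of the standard grid of side $r=M\eps$. Then $\tilde q$ is $r$-admissible,
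and
\[
 \Gamma\!\left(\frac qt\right)\ge\left(1-\frac Ct\right)
 \Gamma\!\left(\frac{\tilde q}{t+V/t}\right)\qquad(t\ge C).
\]
\end{lem}

\begin{proof}
Each column of the grid has mass at most $r$, so $\tilde q$ is
$r$-admissible. We ignore squares of mass zero. Let $z_Q$ be the center of
the square $Q$. The functions constant on each square form a subspace
$\mathcal H$ of $L^2(q)$; let $P$ be the orthogonal projection onto it. For
$z\in Q$, define
\[
 A_0\phi(z)=\sum_{Q'\ne Q}\frac1{z_Q-z_{Q'}}\int_{Q'}\bar\phi q\dA,
 \qquad A_1\phi(z)=\calC(\bar\phi q\mathbf 1_Q)(z).
\]
Both operators are antisymmetric, and $A_0=PA_0P$.

\medskip
\noindent\textbf{Interaction between different squares.}
We claim that
\begin{equation}\label{eq:split}
 \norm{A-A_0-A_1}\le C.
\end{equation}
On $Q\times Q'$, the kernel of $A-A_0$ is $O(r|z_Q-z_{Q'}|^{-2})$ if the
squares do not touch. The kernel of $A_0$ obeys the same bound if they are
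distinct and touch. For squares $j$ columns apart, this bound is
$O(r^{-1}(1+j^2)^{-1})$. Each column has mass at most $r$, so Schur's test
controls these parts.

There remain the blocks of $A$ between distinct touching squares. Each
square has eight neighbors, so it suffices to bound one block. The two
squares are separated by a line, and $\int_{B(z,d)}q\dA\le2d$ for every
disk. After a rigid motion the line is $\R$. Carleson's embedding theorem
\cite[Ch.~II]{Gar81}, in each half-plane, shows that
$\phi\mapsto\int_\R\phi(x)(x-z)^{-1}dx$ maps $L^2(\R)$ into $L^2(q)$ with
norm at most $C$. The formula
\[
 \frac1{z-\zeta}=\frac1{2\pi i}\int_\R\frac{dx}{(x-z)(x-\zeta)}
 \qquad(\Ima z>0>\Ima\zeta)
\]
factors the block through this map and its transpose. This proves
\eqref{eq:split}.

\medskip
\noindent\textbf{Interaction within one square.}
Let $e_Q$ be $\mathbf 1_Q$ normalized in $L^2(q)$. We claim that
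\begin{equation}\label{eq:local}
 \norm{A_1e_Q}^2\le V.
\end{equation}
The density $\nu(z)=\eps(q\mathbf 1_Q)(\eps z)$ is $1$-admissible. After a
translation it is carried by $0<\Rea z\le M$. By scaling and
\eqref{eq:melnikov},
\[
 \norm\nu\,\norm{A_1e_Q}^2=\int|\calC\nu|^2\,d\nu
 =\frac16\iiint\cur^2\,d\nu\,d\nu\,d\nu,
\]
where we identify $\nu$ with $\nu\dA$ and integrate over all triples. The
restriction $\nu_j$ of $\nu$ to $j-1<\Rea z\le j$ has density and mass at
most $1$, so $|\calC\nu_j|\le C$. The triples lying in a single such strip
therefore contribute $\sum_j\int|\calC\nu_j|^2d\nu_j\le C\norm\nu$. To the
others apply Lemma~\ref{lem:measure}, with a constant between $\kappa$ and
$\kappa_1$. This gives \eqref{eq:local}.

\medskip
\noindent\textbf{Elimination of the small scales.}
The operator $A_1$ acts separately on each square, and
\[
 (t-A_1)^{-1}=t(t^2-A_1^2)^{-1}+A_1(t^2-A_1^2)^{-1}.
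\]
Consider the compression to $\C e_Q$. The second summand is
conjugate-linear and antisymmetric. Its compression is zero, since a map
$\zeta\mapsto\alpha\bar\zeta$ of $\C$ is antisymmetric only for $\alpha=0$.
The first summand is complex-linear and Hermitian, so its compression is a
real scalar. Since $-A_1^2\ge0$, the Cauchy--Schwarz inequality and
\eqref{eq:local} give
\[
 \frac t{t^2+V}\le t\langle(t^2-A_1^2)^{-1}e_Q,e_Q\rangle\le\frac1t.
\]
Thus $P(t-A_1)^{-1}$ acts on $\mathcal H$ as division by a weight $\Lambda$
that is constant on each square and satisfies $t\le\Lambda\le t+V/t$.

If $(t-A_0-A_1)\phi=1$, then $(t-A_1)\phi=1+A_0P\phi\in\mathcal H$. Hence
$\Lambda P\phi=1+A_0P\phi$, and
\begin{equation}\label{eq:schur}
 \langle(t-A_0-A_1)^{-1}1,1\rangle=\langle(\Lambda-A_0)^{-1}1,1\rangle.
\end{equation}
The right-hand side is computed within $\mathcal H$, so it does not change
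when $q$ is replaced by $\tilde q$ and $\Lambda$ is kept fixed. For the
operators associated with $\tilde q$, Schur's test gives
$\|\tilde A_1\|\le C$, because $\tilde q\le1/r$. Hence
$\|\tilde A-\tilde A_0\|\le C$ by \eqref{eq:split}. Applying
Lemma~\ref{lem:resolvent} to both sides of \eqref{eq:schur}, we obtain
\[
 \Gamma(q/t)\ge(1-C/t)^2\,\Gamma(\tilde q/\Lambda).
\]
Lemma~\ref{lem:vekua}(i) completes the proof.
\end{proof}

\begin{prop}\label{prop:mass}
For each $\kappa'>\kappa$ there are $\tau,\eps_0\in(0,1)$ with the following
property. Let $\eps<\eps_0$, and let $q$ be $\eps$-admissible with
$\int q\dA\le2\pi$. If a finite positive measure $\mu$ satisfies
$|1+\calC\mu|\le\tau^3$ almost everywhere on $\{q>0\}$, then
\[
 \norm\mu\ge\left(\frac2{\kappa'\log(1/\eps)}\right)^{1/2}\int q\dA.
\]
\end{prop}

\begin{proof}
Fix $\kappa_1\in(\kappa,\kappa')$ and a small $\tau$. Put
\[
 N=\log(1/\eps),\quad J=\lceil N^{1/4}\rceil,\quad M=e^{N/J},\quad
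 V=\kappa_1N/J,
\]
and define $t_0=\tau\sqrt N$ and $t_{j+1}=t_j+V/t_j$. As $\eps\to0$,
\[
 t_J^2\le t_0^2+2JV+JV^2/t_0^2=(\tau^2+2\kappa_1+o(1))N.
\]
Apply Lemma~\ref{lem:average} $J$ times. The final density $q_J$ is at most
$1$ and has the same mass as $q$. By Schur's test its operator $A$ has norm
at most $C$. Lemma~\ref{lem:resolvent}, with $A'=0$, therefore gives
$\Gamma(q_J/t_J)\ge(1-C/t_J)t_J^{-1}\int q\dA$. Since $J/t_0\to0$,
\[
 \Gamma(q/t_0)\ge\frac{1-o(1)}{\sqrt{(\tau^2+2\kappa_1)N}}\int q\dA.
\]
Take $b$ from Lemma~\ref{lem:vekua}(ii) for the density $q/t_0$. By
Fubini's theorem,
\begin{align*}
 \norm\mu&\ge\Rea\int\calC b\,d\mu=-\Rea\int b\,\calC\mu\dA
 \ge\Rea\int b\dA-\tau^3\int|b|\dA\\
 &\ge\left(\frac{1-\tau}{1+\tau}\,\frac{2-o(1)}{\sqrt{\tau^2+2\kappa_1}}-\tau\right)
 \frac1{\sqrt N}\int q\dA.
\end{align*}
The expression in parentheses exceeds $\sqrt{2/\kappa'}$ if first $\tau$
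and then $\eps_0$ are chosen small enough.
\end{proof}

\section{From the deficiency to a Cauchy transform}\label{sec:upper}

It remains to extract, from a function with a large deficiency, a density
and a measure that violate Proposition~\ref{prop:mass}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix $\kappa<\kappa'<\kappa''$. Let $\rho$ be small in terms of these
constants, and put
\[
 \delta=\exp\bigl(-4/(\kappa''\rho^2)\bigr),\qquad \calL=F'/F.
\]
We show that $\lambda(F)<\rho$ and $\delta(0,\calL)>\delta$ lead to a
contradiction. This suffices, since $\kappa''>\kappa$ is arbitrary and the
case $\lambda(F)=\rho$ follows by approaching $\rho$ from above.

A transcendental entire function of lower order less than $1$ has
infinitely many zeros, so $T(r,\calL)/\log r\to\infty$. Let $X\to\infty$
along a sequence on which $\log M(4e^X,F)=o(e^{\rho X})$. Below, $X$ is
large in terms of $F$ and $\rho$. Put
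\[
 \nu(x)=1+n(e^{\min(x,X)},0,F),\qquad f(w)=e^w\calL(e^w).
\]
Jensen's formula and \eqref{eq:char} give $\nu\le e^{\rho X}$ and
$T(e^X,\calL)\le e^{\rho X}$.

Landau's lemma \cite[\S3.9, Lemma~$\alpha$]{Tit86} states that if $g$ is
holomorphic and $|g/g(0)|<e^L$ for $|z|\le r$, where $L>1$, then $g'/g$
differs in $|z|\le r/4$ by $O(L/r)$ from the sum of $(z-\zeta)^{-1}$ over
the zeros with $|\zeta|\le r/2$. Apply it with $r=2e^X$, after factoring
out a possible zero of $F$ at the origin. We obtain
\begin{equation}\label{eq:landau}
 f(w)=\sum_{|\zeta|\le e^X}\frac1{1-\zeta e^{-w}}+O(1)
 \qquad(\Rea w\le(1-\rho)X),
\end{equation}
where $\zeta$ runs over the zeros of $F$ with multiplicity.

\medskip
\noindent\textbf{Choice of an annulus.}
There is $x_0\in[\rho X,(1-2\rho)X]$ such that, with $\nu_0=\nu(x_0)$ and
$T_0=T(e^{x_0},\calL)$,
\begin{align}
 |\log(\nu(x)/\nu_0)|&\le\sqrt\rho\,|x-x_0|\qquad(x\in\R),\label{eq:a}\\
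 T(e^{x_0+10},\calL)&\le2T_0,\label{eq:b}\\
 \log(\nu(x_0+2\pi)/\nu_0)&\le2\pi\rho(1+C\sqrt\rho).\label{eq:c}
\end{align}
Indeed, $\log\nu$ is nondecreasing with total variation at most $\rho X$.
By the weak type maximal inequality, \eqref{eq:a} fails on a set of measure
$O(\sqrt\rho X)$. The integral of
$\log T(e^{x+10},\calL)-\log T(e^x,\calL)$ over our interval is at most
$10\rho X$, so \eqref{eq:b} fails on a set of measure $O(\rho X)$. The
remaining set has measure at least $(1-C\sqrt\rho)X$, and the integral of
$\log\nu(x+2\pi)-\log\nu(x)$ over it is at most $2\pi\rho X$. Hence one of
its points satisfies \eqref{eq:c}.

Since $x_0\ge\rho X$, both $\nu_0$ and $T_0/X$ tend to infinity.
Integration by parts and \eqref{eq:a} give
\begin{equation}\label{eq:nearby}
 \sum_{0<|\zeta|\le e^X}e^{-|\log|\zeta|-x_0|}
 =\int_\R|\nu(x)-\nu_0|e^{-|x-x_0|}\,dx\le C\sqrt\rho\,\nu_0.
\end{equation}

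\medskip
\noindent\textbf{Squares on which $f$ is small.}
Let $p=\lceil1/(\rho\sqrt\delta)\rceil$ and $\eps=2\pi/p$, so that
\begin{equation}\label{eq:eps}
 \log\frac1\eps=\frac2{\kappa''\rho^2}+O\!\left(\log\frac1\rho\right).
\end{equation}
Divide the strip $x_0<\Rea w\le x_0+2\pi$ into squares of side $\eps$.
Modulo $2\pi i$, there are $p$ columns of $p$ squares each. Call a square
\emph{good} if $|f|\le1$ on a part of it of area at least $(1-\rho)\eps^2$.
For a square $Q$ with center $w_Q$, let $n_Q$ count the zeros and poles of
$f$ in $B(w_Q,3\eps)$. These disks have bounded overlap and lie in
$\Rea w<x_0+9$. The first main theorem and \eqref{eq:b} therefore give
\begin{equation}\label{eq:total}
 \sum_Qn_Q\le CT_0.
\end{equation}

By \eqref{eq:landau}, the integral of $|f|$ over $B(w_Q,3\eps)$ is at most
$C\eps e^{\rho X}$. So we can choose a circle about $w_Q$, of radius between
$2\eps$ and $3\eps$, on which the mean of $|f|$ is at most $Ce^{\rho X}/\eps$.
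The mean of $\log^+|f|$ on it is then at most $X$. Inside this circle, the
Poisson--Jensen formula reads
\[
 \log(1/|f|)=H_1-H_2+G.
\]
Here $H_1,H_2$ are the Poisson integrals of $\log^+(1/|f|)$ and
$\log^+|f|$, and $G$ is a signed sum of at most $n_Q$ Green functions. Thus
$\int_Q|G|\dA\le C\eps^2n_Q$, and $H_2\le CX$ on $Q$ by Harnack's
inequality.

If $Q$ is not good, then $H_1\le H_2+|G|$ on a subset of $Q$ of area at
least $\rho\eps^2$. Averaging over this subset and using Harnack's
inequality again, we get $H_1\le C(X+n_Q/\rho)$ on $Q$. Hence
\begin{equation}\label{eq:bad}
 \int_Q\log^+\frac1{|f|}\dA\le C\eps^2\left(X+\frac{n_Q}\rho\right).
\end{equation}
On the other hand, $m(e^x,1/\calL)\ge\delta T_0$ for $x\ge x_0$. So the
integral of $\log^+(1/|f|)$ over any column is at least
$2\pi\eps(\delta T_0-X)$. Since $T_0/X\to\infty$, it follows from
\eqref{eq:bad} that a column with no good square contributes at least
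$c\rho\delta T_0/\eps$ to \eqref{eq:total}. The total width of such columns
is therefore at most $C\eps^2/(\rho\delta)\le C\rho$.

\medskip
\noindent\textbf{The density and the measure.}
Select one good square in each of the other columns. Let $q_0=1/\eps$ on
the parts of these squares where $|f|\le1$, let $q_0=0$ elsewhere, and
extend it with period $2\pi i$. Its mass per period is at least
$2\pi-C\rho$. Put $d=\rho^{1/4}$ and
\[
 W=\{x+iy:x_0<x\le x_0+2\pi,\ y_0<y\le y_0+2\pi\}.
\]
Let $q$ be the restriction of $q_0$ to the points of $W$ at distance at
least $d$ from $\p W$. This density is $\eps$-admissible. By averaging over
$y_0$, we can choose $y_0$ so that
\begin{equation}\label{eq:qmass}
 2\pi-Cd\le\int q\dA\le2\pi.
\end{equation}
Let $\mu$ be the counting measure of the zeros of $F(e^w)$ in $W$, divided
by $\nu_0$. By \eqref{eq:c},
\begin{equation}\label{eq:mumass}
 \norm\mu\le2\pi\rho(1+C\sqrt\rho).
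\end{equation}

Suppose that $q(w)>0$. In \eqref{eq:landau}, replace the term indexed by
$\zeta$ by $1$ if $|\zeta|\le e^{x_0}$, by $(w-\omega)^{-1}$ if
$\zeta=e^\omega$ with $\omega\in W$, and by $0$ if $|\zeta|>e^{x_0+2\pi}$.
Since $w$ is at distance at least $d$ from $\p W$, the error in each case
is $O(d^{-1}e^{-|\log|\zeta|-x_0|})$, and it vanishes for $\zeta=0$. By
\eqref{eq:nearby},
\[
 f(w)=\nu_0\bigl(1+\calC\mu(w)+O(d)\bigr)+O(1).
\]
As $|f(w)|\le1$ and $\nu_0\to\infty$, we conclude that $|1+\calC\mu|\le Cd$
on $\{q>0\}$.

For small $\rho$, Proposition~\ref{prop:mass} now applies. With
\eqref{eq:eps} and \eqref{eq:qmass}, it gives
\[
 \norm\mu\ge2\pi\rho\left(\sqrt{\kappa''/\kappa'}-o(1)\right),
\]
where $o(1)\to0$ as $\rho\to0$, independently of $F$. This contradicts
\eqref{eq:mumass}.
\end{proof}

\end{document}
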